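\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\aA}{{\mathcal A}}
\newcommand{\hH}{{\mathcal H}}
\newcommand{\iI}{{\mathcal I}}
\newcommand{\pP}{{\mathcal P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\wA}{\widetilde{A}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Eulerian transformation and convex polygons]
{The Eulerian transformation and convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Confirming a conjecture of Br\"and\'en and Jochemko, Athanasiadis
showed that the Eulerian transform of any nonnegative linear
combination of the polynomials $x^{n-k}(1+x)^k$ is real-rooted,
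satisfies two interlacing relations and has an interlacing symmetric
decomposition. A short and self-contained proof of this theorem is
given. The values of the relevant polynomials at a point of the upper
half-plane are shown to be the vertices of a convex polygon, whose
sides are read off from the vertices of the preceding polygon. A short
proof of the companion theorem on uniform triangulations is also
included.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Eulerian polynomial $A_n(x)$ enumerates the permutations of
$\{1,2,\dots,n\}$ by their number of descents, with $A_0(x)=1$; see
\cite{Pet15}. Its real-rootedness goes back to Frobenius~\cite{Fr10}.
To study linear combinations of Eulerian polynomials, one considers the
\emph{Eulerian transformation}. This is the linear map
$\aA^\circ:\RR[x]\to\RR[x]$ with
\[ \aA^\circ(1)=1, \qquad \aA^\circ(x^n)=xA_n(x) \quad (n\ge1). \]
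Let $\pP_n[x]$ be the cone of nonnegative linear combinations of the
polynomials $x^{n-k}(1+x)^k$ for $0\le k\le n$. Br\"and\'en and Jochemko
\cite[Conjecture~1]{BJ22} conjectured that $\aA^\circ$ maps this cone to
real-rooted polynomials. The case of the \emph{binomial Eulerian
polynomial} $\wA_n(x)=\aA^\circ((1+x)^n)$ had been settled by Haglund and
Zhang~\cite{HZ19}. Athanasiadis proved the conjecture in the following
stronger form (the terminology is recalled in Section~\ref{sec:pre}).

\begin{theorem}[{\cite[Theorem~1.1]{Ath25}}] \label{thm:main}
Let $p(x)\in\pP_n[x]$ and $f(x)=\aA^\circ(p(x))$.
\begin{itemize}
\item[(a)] The polynomial $f(x)$ is real-rooted and
$\wA_n(x)\preceq f(x)\preceq xA_n(x)$.
\item[(b)] The symmetric decomposition of $f(x)$ with respect to $n$ is
nonnegative, real-rooted and interlacing. In particular, it is unimodal
and $\gamma$-positive.
\end{itemize}
\end{theorem}

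The proof in \cite{Ath25} introduces a triply indexed family of
permutation enumerators, establishes a list of identities for it and
runs a double induction with the interlacing-preserving matrices of
\cite{HZ19}. It also relies on \cite[Theorems~3.2 and~4.5]{BJ22}.
Br\"and\'en and Vecchi~\cite{BV25} later generalized the result to
transformations associated with totally nonnegative matrices, by
developing a theory of $\iI_n$-interlacing sequences and of recursions
which preserve them. Ma~\cite{Ma26} has extended the real-rootedness
assertion to Eulerian polynomials in which cycles have weight $q\ge1$.

The purpose of this paper is to deduce Theorem~\ref{thm:main} from a
fact of plane geometry: seen from one vertex of a convex polygon, the
other vertices appear in their natural order. We evaluate the
polynomials $\aA^\circ(x^{n-k}(1+x)^k)$ and their reciprocals at a fixed
point of the upper half-plane. These values, together with the origin,
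are the vertices of a closed polygon. By Pascal's rule, all sides which
avoid the origin are rotated and scaled copies of the position vectors
of the vertices of the preceding polygon. If those vertices are in
order, then so are the new sides. Hence the new polygon is convex and
its vertices are in order too. No refinement of the polynomials, no
permutation statistics and no theorems on the preservation of
interlacing are needed.

The polygon argument is the contribution of this paper. The polynomials
to which it is applied and their recurrence come from \cite{Ath25}.
Joining a sequence to the reversed sequence of its reciprocals is a
device found in \cite[Section~4]{BJ22} and used systematically in
\cite{BV25}. The passage from (a) to (b) is a form of a theorem of
Br\"and\'en and Solus~\cite{BS21}. All of these ingredients are proven
here from scratch.

The same recurrence yields the second main result of \cite{Ath25}. A
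triangulation $\Gamma$ of a simplex with $n$ vertices is \emph{uniform}
if the face numbers of its restriction $\Gamma_m$ to a face with $m$
vertices depend only on $m$. Let $h_m(x)$ be the $h$-polynomial of
$\Gamma_m$ and set $\theta_m(x)=h_m(x)-h(\partial\Gamma_m,x)$, with
$h_0(x)=\theta_0(x)=1$. Define a linear map by
$\hH^\circ(x^m)=x^mh_m(1/x)$ for $0\le m\le n$. For the barycentric
subdivision, this map agrees with $\aA^\circ$.

\begin{theorem}[{\cite[Theorem~1.2]{Ath25}}] \label{thm:gamma}
Suppose that $\theta_0(x),\dots,\theta_n(x)$ are unimodal (respectively,
$\gamma$-positive). Then, for every $p(x)\in\pP_n[x]$, the symmetric
decomposition of $\hH^\circ(p(x))$ with respect to $n$ is unimodal
(respectively, $\gamma$-positive).
\end{theorem}

Section~\ref{sec:pre} fixes terminology and proves three general lemmas.
Theorem~\ref{thm:main} is proven in Section~\ref{sec:euler}.
Section~\ref{sec:uniform}, on which nothing else depends, contains the
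proof of Theorem~\ref{thm:gamma}.

\section{Background on polynomials and polygons}
\label{sec:pre}

This section recalls the definitions we need and translates interlacing
into a statement about arguments of complex numbers. For more background
see \cite{Bra15}. All polynomials have real coefficients.

Given real-rooted polynomials $f$ and $g$, with roots
$\beta_1\ge\beta_2\ge\cdots$ and $\alpha_1\ge\alpha_2\ge\cdots$
respectively, we say that $g$ \emph{interlaces} $f$, and write
$g\preceq f$, if $\deg f-\deg g\in\{0,1\}$ and
$\beta_1\ge\alpha_1\ge\beta_2\ge\alpha_2\ge\cdots$. The zero polynomial
counts as real-rooted, and $0\preceq f\preceq0$ for every real-rooted $f$.

For $\deg f\le n$ we set $\iI_n(f)=x^nf(1/x)$ and call $f$
\emph{symmetric} with center $n/2$ if $\iI_n(f)=f$. Such a polynomial is
\emph{unimodal} if its coefficients are nonnegative and weakly increase
up to the center, and \emph{$\gamma$-positive} if it is a nonnegative
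combination of the polynomials $x^i(1+x)^{n-2i}$. The second property
implies the first. A real-rooted symmetric polynomial with nonnegative
coefficients is $\gamma$-positive, since up to a constant it is a product
of factors $x$, $1+x$ and $(x+r)(x+1/r)=(1+x)^2+(r+1/r-2)x$ with $r>0$.

Every $f$ of degree at most $n$ can be written uniquely as $f=a+xb$,
where $a$ and $b$ are symmetric with centers $n/2$ and $(n-1)/2$. The two
parts are determined by
\begin{equation} \label{eq:ab}
\iI_n(f)=a+b, \qquad (x-1)\,b=f-\iI_n(f).
\end{equation}
This is the \emph{symmetric decomposition} of $f$ with respect to $n$. It
is called nonnegative, real-rooted, unimodal or $\gamma$-positive if both
$a$ and $b$ are, and \emph{interlacing} if $b\preceq a$.

We denote by $\HH$ the open upper half-plane. A real polynomial with no
root in $\HH$ is real-rooted. Arguments of nonzero complex numbers are
taken in $[0,2\pi)$. We will repeatedly use the convexity of sectors:
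\begin{itemize}
\item[(S)] If some nonzero complex numbers have their arguments in an
interval $J\subseteq[0,\pi)$, then every positive linear combination of
them is nonzero and has its argument in $J$.
\end{itemize}

The first lemma is the fact about convex polygons mentioned in the
introduction. The $e_k$ are the sides and the $v_k$ are the vertices
other than the origin.

\begin{lemma} \label{lem:polygon}
Let $e_0,\dots,e_m$ be nonzero complex numbers with sum zero, such that
\[ 0=\arg e_0\le\arg e_1\le\cdots\le\arg e_m=\pi+\omega, \]
where $0<\omega<\pi$. Then the sums $v_k=e_0+\cdots+e_k$ are nonzero for
$0\le k<m$ and
\[ 0=\arg v_0\le\arg v_1\le\cdots\le\arg v_{m-1}=\omega. \]
\end{lemma}

\begin{proof}
Let $j$ be the largest index with $\arg e_j<\pi$. Starting from $v_0=e_0$
and applying (S) to $v_k=v_{k-1}+e_k$, we find successively that
$v_k\ne0$ and
\[ \arg v_{k-1}\le\arg v_k\le\arg e_k \qquad (k=1,\dots,j). \]
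The numbers $-e_{j+1},\dots,-e_m$ have weakly increasing arguments in
$[0,\omega]$. Starting from $v_{m-1}=-e_m$ and applying (S) to
$v_{k-1}=(-e_k)+v_k$, we find successively that $v_{k-1}\ne0$ and
\[ \arg(-e_k)\le\arg v_{k-1}\le\arg v_k \qquad (k=m-1,\dots,j+1). \]
The two chains of inequalities meet at $v_j$.
\end{proof}

The second lemma is classical; see \cite[Chapter~VII]{Lev80}.

\begin{lemma} \label{lem:pick}
Let $f,g$ be real-rooted polynomials with positive leading coefficients,
such that $\im(f/g)\ge0$ on $\HH$. Then $g\preceq f$ and
\begin{equation} \label{eq:pick}
\frac{f}{g}=\lambda x+\mu-\sum_i\frac{s_i}{x+r_i},
\end{equation}
where $\lambda\ge0$, $\mu\in\RR$, $s_i>0$ and the $-r_i$ are roots of $g$.
\end{lemma}

\begin{proof}
Suppose that $f/g\sim-s(x+r)^{-k}$ near a pole $-r$. Approaching the pole
along rays in $\HH$ shows that $s\sin k\phi\ge0$ for $0<\phi<\pi$, so
$k=1$ and $s>0$. The same argument at infinity gives \eqref{eq:pick}.
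Thus, unless it is constant, $f/g$ has positive derivative on $\RR$ away
from its poles. Its zeros and poles are therefore simple and alternate.
The largest of them is a zero, since $f/g>0$ near $+\infty$. Common roots
of $f$ and $g$ do not affect interlacing, so $g\preceq f$.
\end{proof}

The third lemma is a version of \cite[Theorem~2.7]{BS21} in which
nonnegativity of the decomposition is a conclusion, rather than a
hypothesis.

\begin{lemma} \label{lem:dec}
Let $f$ have degree $n$ and nonnegative coefficients and let
$g=\iI_n(f)$. If $f$ and $g$ are real-rooted and $\im(f/g)\ge0$ on $\HH$,
then the symmetric decomposition $f=a+xb$ with respect to $n$ is
nonnegative, real-rooted and interlacing.
\end{lemma}

\begin{proof}
Since $g(0)>0$, the roots of $g$ are negative, so $r_i>0$ in
\eqref{eq:pick}. Set $t_i=s_i/(1+r_i)$. Subtracting from \eqref{eq:pick}
its value $f(1)/g(1)=1$ and using \eqref{eq:ab} and $a(0)=f(0)$, we get
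\[ \frac{b}{g}=\lambda+\sum_i\frac{t_i}{x+r_i}, \qquad
   \frac{a}{g}=1-\frac{b}{g}
   =\frac{f(0)}{g(0)}+\sum_i\frac{t_i}{r_i}\cdot\frac{x}{x+r_i}. \]
The polynomials $g$ and $g/(x+r_i)$ have nonnegative coefficients, and
hence so do $a$ and $b$. Moreover, either both quotients are constant, or
$\im(b/g)<0<\im(a/g)$ on $\HH$. In both cases $a$ and $b$ are
real-rooted. If neither is zero, then $\im(a/b)=\im(g/b)\ge0$ on $\HH$,
and $b\preceq a$ by Lemma~\ref{lem:pick}.
\end{proof}

\section{Geometry of the Eulerian transformation}
\label{sec:euler}

This section constructs the polygons and proves Theorem~\ref{thm:main}.
We use only the following textbook facts \cite[Chapter~1]{Pet15}. For
$n\ge1$, the polynomial $A_n$ is monic of degree $n-1$, has positive
coefficients and is symmetric with center $(n-1)/2$. Moreover,
\begin{align}
A_n&=(1+(n-1)x)A_{n-1}+x(1-x)A'_{n-1} && (n\ge1), \label{eq:rec}\\
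A_n&=(1-x)^{n+1}\sum_{m\ge0}(m+1)^nx^m && (n\ge0). \label{eq:euler}
\end{align}
We first record Frobenius' theorem in a convenient form.

\begin{lemma} \label{lem:frob}
For $n\ge1$ and $z\in\HH$ we have $A_n(z)\ne0$ and
\[ 0\le\arg\frac{A_n(z)}{A_{n-1}(z)}\le\arg z. \]
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n\ge2$, by induction we may write
$A_{n-1}=\prod_{i=1}^{n-2}(x+r_i)$ with $r_i>0$. Then \eqref{eq:rec} gives
\[ \frac{A_n(z)}{A_{n-1}(z)}=1+z+\sum_{i=1}^{n-2}\frac{(1+r_i)z}{z+r_i}. \]
Every summand has its argument in $[0,\arg z]$, so (S) applies.
\end{proof}

For $0\le k\le n$ we set
\[ Q_{n,k}=\aA^\circ\left(x^{n-k}(1+x)^k\right), \qquad
   q_{n,k}=\iI_n(Q_{n,k}). \]
Each $Q_{n,k}$ has degree $n$ and nonnegative coefficients. We have
$q_{n,0}=A_n$ for $n\ge0$ and $Q_{n,0}=xA_n$ for $n\ge1$. Since
$x^{n-k-1}(1+x)^{k+1}=x^{n-k}(1+x)^k+x^{n-k-1}(1+x)^k$,
\begin{equation} \label{eq:pascal}
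Q_{n,k+1}=Q_{n,k}+Q_{n-1,k}, \qquad q_{n,k+1}=q_{n,k}+xq_{n-1,k}
\end{equation}
for $0\le k<n$. We also need the symmetry of $\wA_n$, known from
\cite{PRW08}:
\begin{equation} \label{eq:sym}
q_{n,n}=Q_{n,n}=\wA_n.
\end{equation}
To verify it, note that \eqref{eq:euler} gives
$\aA^\circ(x^i)=(1-x)^{i+1}\sum_{m\ge0}m^ix^m$, where $0^0=1$. By the
binomial theorem,
\begin{align*}
Q_{n,n}&=\sum_{i=0}^n\binom ni\aA^\circ(x^i)
        =(1-x)\sum_{m\ge0}\bigl(1+m(1-x)\bigr)^nx^m,\\
q_{n,n}&=\sum_{i=0}^n\binom ni x^{n-i}A_i
        =(1-x)\sum_{m\ge0}\bigl(x+(m+1)(1-x)\bigr)^nx^m,
\end{align*}
and the two right-hand sides agree term by term.

The following statement is the heart of the proof.

\begin{proposition} \label{prop:key}
Let $z\in\HH$ and $\omega=\arg z$. For every $n\ge0$, the values at $z$ of
\[ \frac{q_{n,0}}{A_n},\ \dots,\ \frac{q_{n,n}}{A_n},\
   \frac{Q_{n,n}}{A_n},\ \dots,\ \frac{Q_{n,0}}{A_n} \]
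are nonzero, and their arguments weakly increase and lie in $[0,\omega]$.
\end{proposition}

\begin{proof}
All polynomials are evaluated at $z$. For $n=0$ both values are $1$. For
$n\ge1$, consider the numbers
\begin{equation} \label{eq:sides}
A_n,\quad zq_{n-1,0},\ \dots,\ zq_{n-1,n-1},\quad
-Q_{n-1,n-1},\ \dots,\ -Q_{n-1,0},\quad -zA_n.
\end{equation}
By \eqref{eq:pascal} and \eqref{eq:sym}, their partial sums are
\[ q_{n,0},\ q_{n,1},\ \dots,\ q_{n,n}=Q_{n,n},\ Q_{n,n-1},\ \dots,\
   Q_{n,0},\ 0. \]
Let $\phi_k$, $\psi_k$ and $\delta$ be the arguments of
$q_{n-1,k}/A_{n-1}$, $Q_{n-1,k}/A_{n-1}$ and $A_n/A_{n-1}$. By induction
and Lemma~\ref{lem:frob}, these are defined and
\[ 0\le\phi_0\le\cdots\le\phi_{n-1}\le\psi_{n-1}\le\cdots\le\psi_0\le\omega,
   \qquad 0\le\delta\le\omega<\pi. \]
Hence, after division by $A_n$, the numbers \eqref{eq:sides} have arguments
\begin{align*}
0&\le\omega-\delta+\phi_0\le\cdots\le\omega-\delta+\phi_{n-1}\\
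 &\le\pi-\delta+\psi_{n-1}\le\cdots\le\pi-\delta+\psi_0\le\pi+\omega.
\end{align*}
Lemma~\ref{lem:polygon} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $p=\sum_kc_kx^{n-k}(1+x)^k$, where the $c_k\ge0$ are
not all zero. Then $f=\sum_kc_kQ_{n,k}$ has degree $n$ and nonnegative
coefficients, and $g=\iI_n(f)=\sum_kc_kq_{n,k}$. By
Proposition~\ref{prop:key}, \eqref{eq:sym} and (S), none of $g$, $\wA_n$
and $f$ vanishes at any $z\in\HH$, and
\[ 0\le\arg\frac{g(z)}{A_n(z)}\le\arg\frac{\wA_n(z)}{A_n(z)}
   \le\arg\frac{f(z)}{A_n(z)}\le\arg z<\pi. \]
Thus these polynomials are real-rooted, as is $A_n$, and the quotients
$f/\wA_n$, $xA_n/f$ and $f/g$ have nonnegative imaginary part on $\HH$.
Lemma~\ref{lem:pick}, applied to the first two quotients, gives (a).
Lemma~\ref{lem:dec}, applied to the third, gives (b).
\end{proof}

\begin{example} \label{ex:polygon}
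For $n=2$ the vertices are $0$, $1+z$, $1+2z$, $1+3z+z^2$, $2z+z^2$ and
$z+z^2$; see Figure~\ref{fig:hexagon}. In general, the index $j$ at which
the proof of Lemma~\ref{lem:polygon} splits the polygon depends on $z$.
For $n=3$, the side $-Q_{2,2}$ falls in the first part exactly when
$(1+3z+z^2)/(1+4z+z^2)$ has negative imaginary part, that is, when
$|z|<1$. This is the advantage of working at one point at a time: the
comparison between $Q_{2,2}$ and $A_3$ is available at each point,
although neither polynomial interlaces the other.
\end{example}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.05]
\fill[gray!12] (0,0)--(1,1)--(1,2)--(0,3)--(-1,2)--(-1,1)--cycle;
\draw[dotted] (0,0)--(1,2) (0,0)--(0,3) (0,0)--(-1,2);
\draw[thick] (0,0)--(1,1)--(1,2)--(0,3)--(-1,2)--(-1,1)--cycle;
\foreach \a/\b in {0/0,1/1,1/2,0/3,-1/2,-1/1}
  \fill (\a,\b) circle (1.6pt);
\node[below] at (0,0) {$0$};
\node[right] at (1,1) {$q_{2,0}=A_2$};
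\node[right] at (1,2) {$q_{2,1}$};
\node[above] at (0,3) {$q_{2,2}=Q_{2,2}$};
\node[left] at (-1,2) {$Q_{2,1}$};
\node[left] at (-1,1) {$zA_2=Q_{2,0}$};
\end{tikzpicture}
\caption{The polygon for $n=2$ and $z=\sqrt{-1}$.}
\label{fig:hexagon}
\end{figure}

\section{Gamma-positivity for uniform triangulations}
\label{sec:uniform}

This section proves Theorem~\ref{thm:gamma}. The $h$-polynomial of a
simplicial complex $\Delta$ of dimension $d-1$ is
$h(\Delta,x)=\sum_{F\in\Delta}x^{|F|}(1-x)^{d-|F|}$. We use two standard
results.
\begin{itemize}
\item[(i)] If $\Delta$ triangulates a $(d-1)$-dimensional ball, then
restricting this sum to the interior faces gives $\iI_d(h(\Delta,x))$
\cite[Section~II.7]{StaCCA}.
\item[(ii)] The local $h$-polynomial
$\ell_m=\sum_{i=0}^m(-1)^{m-i}\binom mi h_i$ of $\Gamma_m$ is symmetric
with center $m/2$ \cite[Theorem~3.3]{Sta92}.
\end{itemize}
The idea of letting a symmetry condition determine the recursion is also
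used in \cite[Section~2]{BV25}.

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
For $0\le k\le m\le n$, now let $Q_{m,k}=\hH^\circ(x^{m-k}(1+x)^k)$ and let
$Q_{m,k}=a_{m,k}+xb_{m,k}$ be its symmetric decomposition with respect to
$m$. Thus $a_{0,0}=1$ and $b_{0,0}=0$. Suppose that $m\ge1$.

By (i), $Q_{m,0}-h_m=(x-1)h(\partial\Gamma_m,x)$, so \eqref{eq:ab} gives
$a_{m,0}=\theta_m$. By (ii) and binomial inversion,
\[ \iI_m(Q_{m,m})=\sum_{i=0}^m\binom mi x^{m-i}h_i
   =\sum_{j=0}^m\binom mj(1+x)^{m-j}\ell_j \]
is symmetric with center $m/2$, so $b_{m,m}=0$. As before,
$Q_{m,k+1}=Q_{m,k}+Q_{m-1,k}$ for $k<m$, and the symmetric decomposition
of $Q_{m-1,k}$ with respect to $m$ is
\[ Q_{m-1,k}=\bigl((1+x)a_{m-1,k}+xb_{m-1,k}\bigr)+x\,(-a_{m-1,k}). \]
Summing the first parts upwards from $k=0$ and the second parts downwards
from $k=m$, we obtain
\[ a_{m,k}=\theta_m+\sum_{j=0}^{k-1}\bigl((1+x)a_{m-1,j}+xb_{m-1,j}\bigr),
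   \qquad b_{m,k}=\sum_{j=k}^{m-1}a_{m-1,j}. \]
For symmetric polynomials, unimodality and $\gamma$-positivity are both
preserved by multiplication by $x$ or $1+x$, and by nonnegative
combinations of polynomials with the same center. By induction on $m$,
all $a_{m,k}$ and $b_{m,k}$ are therefore unimodal (respectively,
$\gamma$-positive). The theorem follows by taking nonnegative
combinations for $m=n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ath25}
C.A.~Athanasiadis,
\emph{On the real-rootedness of the Eulerian transformation},
J. Lond. Math. Soc. (2) {\bf 111} (2025), e70083; arXiv:2302.00754.

\bibitem{Bra15}
P.~Br\"and\'en,
\emph{Unimodality, log-concavity, real-rootedness and beyond},
in Handbook of Enumerative Combinatorics (M.~B\'ona, ed.), CRC Press,
2015, pp.~437--483.

\bibitem{BJ22}
P.~Br\"and\'en and K.~Jochemko,
\emph{The Eulerian transformation},
Trans. Amer. Math. Soc. {\bf 375} (2022), 1917--1931.

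\bibitem{BS21}
P.~Br\"and\'en and L.~Solus,
\emph{Symmetric decompositions and real-rootedness},
Int. Math. Res. Not. IMRN {\bf 2021} (2021), 7764--7798.

\bibitem{BV25}
P.~Br\"and\'en and L.~Vecchi,
\emph{Chow polynomials of totally nonnegative matrices and posets},
preprint, 2025, arXiv:2509.17852.

\bibitem{Fr10}
G.~Frobenius,
\emph{\"Uber die Bernoullischen Zahlen und die Eulerschen Polynome},
Sitzungsber. K\"onigl. Preuss. Akad. Wiss. (1910), 809--847.

\bibitem{HZ19}
J.~Haglund and P.B.~Zhang,
\emph{Real-rootedness of variations of Eulerian polynomials},
Adv. in Appl. Math. {\bf 109} (2019), 38--54.

\bibitem{Lev80}
B.Ja.~Levin,
\emph{Distribution of Zeros of Entire Functions}, revised edition,
Transl. Math. Monogr. {\bf 5}, Amer. Math. Soc., 1980.

\bibitem{Ma26}
S.-M.~Ma,
\emph{Sharp bounds and interlacing for linear combinations of
Eulerian-type polynomials},
preprint, 2026, arXiv:2611.37621.

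\bibitem{Pet15}
T.K.~Petersen,
\emph{Eulerian Numbers}, Birkh\"auser, 2015.

\bibitem{PRW08}
A.~Postnikov, V.~Reiner and L.~Williams,
\emph{Faces of generalized permutohedra},
Doc. Math. {\bf 13} (2008), 207--273.

\bibitem{Sta92}
R.P.~Stanley,
\emph{Subdivisions and local $h$-vectors},
J. Amer. Math. Soc. {\bf 5} (1992), 805--851.

\bibitem{StaCCA}
R.P.~Stanley,
\emph{Combinatorics and Commutative Algebra}, second edition,
Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
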